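\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\CoH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ/p\ZZ}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the classification of fusion categories of dimension $pq^2$}
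\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Jordan and Larson's classification of integral
fusion categories of dimension $pq^2$. For odd $p$, a category of this
dimension which is not group-theoretical is described by two rotations of
the plane $\FF_{q^2}$, and the classification comes down to multiplication
in a dihedral group. The same framework gives a short proof of their second
theorem, on $\ZZ/3\ZZ$-graded analogues of the Tambara-Yamagami categories.
\end{abstract}

\section{Introduction and results}

A fusion category (here always over $\CC$) is called \emph{integral} if its
objects have integer Frobenius-Perron dimensions, \emph{pointed} if its simple
objects are invertible, and \emph{group-theoretical} if it is Morita
equivalent to a pointed category. Integral fusion categories are
group-theoretical when their dimension is a prime power \cite{DGNO}, or a
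product of two \cite{EGO} or three \cite{ENO2} distinct primes. In dimension
$pq^2$ there are exceptions, and Jordan and Larson found all of them. The
purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{JL}}]\label{main}
Let $p\neq q$ be primes.\footnote{The case $p=q$ is covered by \cite{DGNO}.}
An integral fusion category $\cC$ of Frobenius-Perron dimension $pq^2$ falls
under one and only one of the following cases.
\begin{itemize}
\item $\cC$ is group-theoretical.
\item $p=2$, and $\cC$ is a Tambara-Yamagami category of an anisotropic
quadratic form on $(\ZZ/q\ZZ)^2$. Up to equivalence there are two of these.
\item $p$ is an odd divisor of $q+1$, and $\cC$ is equivalent to a category
$\cC(p,q,\{\zeta_1,\zeta_2\},\xi)$ of Definition \ref{family}, where
$\zeta_1,\zeta_2\in\FF_{q^2}$ are distinct $p$-th roots of unity with
$\zeta_1\zeta_2\ne1$, and $\xi\in\CoH^3(\Zp,\CC^*)$. Up to equivalence there
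are $(p^2-p)/2$ of these.
\end{itemize}
\end{thm}

The exceptional categories have the following fusion rules.

\begin{define}[\cite{JL}]
For a group $A$ of order $d^2$, the fusion ring $R_{p,A}$ has basis
$A\cup\{X_1,\dots,X_{p-1}\}$, with indices read modulo $p$. Its product
extends that of $A$ by
\[
aX_i=X_ia=X_i,\qquad X_iX_{-i}=\sum_{a\in A}a,\qquad
X_iX_j=dX_{i+j}\quad(i+j\neq0).
\]
A \emph{categorification} of $R_{p,A}$ is a fusion category with this fusion
ring.
\end{define}

With little extra work we also recover the other theorem of \cite{JL}.

\begin{thm}[{\cite[Theorem 1.4]{JL}}]\label{three}
Suppose that $3\nmid|A|$. Then $R_{3,A}$ has a categorification exactly when
$A\cong\bigoplus_i(\ZZ/p_i^{n_i}\ZZ)^{a_i}$, with distinct prime powers
$p_i^{n_i}$ and all $a_i$ even. The number of categorifications up to
equivalence is then $3\prod_i(a_i/2+1)$.
\end{thm}

The proof in \cite{JL} is the only one we know of. Following it, we use the
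Burnside theorem of \cite{ENO2}, the extension theory of \cite{ENO3} and a
criterion of \cite{GNN} to arrive at a question about an isometry $M$ of order
$p$ of the split quadratic space $\FF_q^4$. Jordan and Larson answer this
question in coordinates. They normalize a block matrix, classify certain
non-symmetric bilinear forms, diagonalize over $\overline{\FF}_q$, descend to
$\FF_q$, and search a $4\times4$ matrix for invariant Lagrangians in three
cases. We replace all of these steps by one observation. For odd $p$, an
isometry $M$ with no invariant Lagrangian must preserve an
\emph{anisotropic} plane. It is then a pair of rotations of $\FF_{q^2}$, and
the Lagrangians are the graphs of the elements of a dihedral group. The
condition $p\mid q+1$, the parameters $\zeta_1,\zeta_2$ and the conditions on
them can be read off from this picture, including when $q=2$.

The closest later work is by Galindo, Plavnik and Rowell \cite{GPR}. For odd
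$q$, they use the norm form on $\FF_{q^2}$, its dihedral group and the same
splitting into two planes to construct the examples in which one of the two
rotations is trivial. They then appeal to the computation in \cite{JL} to see
that these are not group-theoretical. Here the splitting is shown to exist in
every exceptional case, and it takes the place of that computation.

The paper is arranged as follows. Section \ref{prelim} states the results we
quote; none is taken from \cite{JL}. Section \ref{cyclic} passes from
categories to linear algebra, and Section \ref{pfmain} proves Theorem
\ref{main}. Sections \ref{R3} and \ref{pfthree} concern only Theorem
\ref{three}.

\begin{rem}
To count the categories one must know that an autoequivalence of the trivial
component cannot identify different values of $\xi$ (see \cite{EM} for this
issue in general). This point is left implicit in \cite{JL}. We settle it with
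a Frobenius-Schur indicator. The interpretation of $\xi$ as an indicator is
familiar; see for instance \cite{LSZ}.
\end{rem}

\section{Preliminaries}\label{prelim}

We write $|\cC|$ for the Frobenius-Perron dimension of $\cC$ and $Z(\cC)$ for
its center. A \emph{$G$-extension} of $\cD$ is a faithfully $G$-graded fusion
category with trivial component $\cD$. A \emph{grading-equivalence} is a
tensor equivalence which preserves degrees. The \emph{twist} $\cC^\xi$ of a
$\Zp$-graded category by $\xi\in\CoH^3(\Zp,\CC^*)\cong\Zp$ is obtained by
multiplying the associator by $\xi$. In other words, it is the subcategory of
$\cC\boxtimes\Vect_{\Zp,\xi}$ spanned by the objects $Y\boxtimes i$ with
$Y\in\cC_i$.

Forms are written additively, with values in $\QQ/\ZZ$, or in $\FF_q$ when the
group has exponent $q$. For a finite abelian group $A$, we give
$V=A\oplus A^*$ the quadratic form $Q(a,f)=f(a)$. A \emph{Lagrangian} is a
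subgroup of order $|A|$ on which $Q$ vanishes, such as $L=A^*$.

We use the following published results.

\begin{description}
\item[(F1)] Morita equivalence preserves dimension, integrality and the
center, and the components of a faithful grading have equal dimension
(\cite[\S8]{ENO1}, \cite[Theorem 3.1]{ENO2}).

\item[(F2)] Call a category \emph{cyclically nilpotent} if it is obtained from
$\Vect$ by successive extensions by groups of prime order. A fusion category
of prime power dimension is cyclically nilpotent \cite[Theorem 8.28]{ENO1}.
One of dimension $p^aq^b$ is Morita equivalent to a cyclically nilpotent
category \cite[Theorem 1.6]{ENO2}.

\item[(F3)] The center of a $G$-extension contains a Tannakian subcategory
$\Rep G$. Conversely, let $\Rep G\subset Z(\cC)$ be Tannakian. If the forgetful
functor sends it to $\Vect$, then $\cC$ is a $G$-extension. If the forgetful
functor embeds it in $\cC$, then $\cC$ is an equivariantization $\cD^G$, which
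is Morita equivalent to the crossed product $\cD\rtimes G$
\cite[\S2.7, Propositions 2.9 and 2.10]{ENO2}.

\item[(F4)] The group of invertible $\Vect_A$-bimodule categories is $O(V)$.
So a $\Zp$-extension $\cC$ of $\Vect_A$ gives an isometry $M$ with $M^p=1$,
such that $\cC_i$ corresponds to $M^i$. If $p\nmid|A|$, every such $M$ occurs,
and the extensions with a given $M$ are twists of one another. This is
\cite[Corollary 1.2 and Theorem 1.3]{ENO3}, since $\CoH^2(\Zp,V)$,
$\CoH^3(\Zp,V)$ and $\CoH^4(\Zp,\CC^*)$ vanish.

\item[(F5)] Such an extension is group-theoretical if and only if $M$
preserves some Lagrangian of $V$ \cite[Corollary 3.10]{GNN}.

\item[(F6)] For an object $X$ of an integral fusion category, the indicator
$\nu_p(X)$ is the trace of the rotation operator $E$ on
$\Hom(\mathbf 1,X^{\ot p})$. One has $E^p=1$, and $\nu_p$ is preserved by tensor
equivalences \cite[\S\S3--6]{NS1}. The simple object of degree $1$ in
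$\Vect_{\Zp,\xi}$ has indicator $\prod_r\xi(1,r,1)$, which runs once through
the $p$-th roots of unity as the class $\xi$ varies \cite[\S7]{NS2}.
\end{description}

\section{\boldmath Cyclic extensions of $\Vect_A$}\label{cyclic}

The first two lemmas are well known (for the second, see \cite[\S10]{ENO3}).
We include their proofs.

\begin{lm}\label{dims}
Let $\cC$ be an extension of a pointed category of dimension $n$. Then
$\FPdim(X)^2$ divides $n$ for every simple object $X$. In particular, if $\cC$
is integral and $n$ is square-free, then $\cC$ is pointed.
\end{lm}

\begin{proof}
The object $X\ot X^*$ lies in the trivial component. It is therefore the sum,
without multiplicities, of those invertible objects $g$ of that component for
which $g\ot X\cong X$. These form a subgroup of a group of order $n$.
\end{proof}

\begin{lm}\label{rank}
The bimodule category $\cM$ corresponding to $M\in O(V)$ has $|L\cap ML|$
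simple objects.
\end{lm}

\begin{proof}
By definition, $Mz$ is the element of $V$ for which $Mz\ot-$ and $-\ot z$ are
isomorphic bimodule endofunctors of $\cM$. A character $\chi\in L$ is the unit
object with half-braiding $\chi$. So $\chi\in ML$ if and only if there is a
$\CC^*$-valued function $f$ on the simple objects of $\cM$ such that
$f(aX)=\chi(a)f(X)$ and $f(Xa)=\chi'(a)f(X)$ for some character $\chi'$.

The left action of $A$ on the simple objects is transitive, say with stabilizer
$H$. The first equation has a solution exactly when $\chi$ is trivial on $H$.
The solution is unique up to a scalar, and $X\mapsto f(Xa)$ is also a solution,
so the second equation follows. Thus $L\cap ML=(A/H)^*$.
\end{proof}

For the next two statements, let $A$ be abelian of order $d^2$ prime to $p$.

\begin{define}
A \emph{triple} $(V,L,M)$ for $A$ consists of a quadratic group $V$ and a
subgroup $L$, with $(V,L)\cong(A\oplus A^*,A^*)$, and an isometry $M$ of $V$
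such that $M^p=1$ and $L\cap M^iL=0$ for $0<i<p$. An isomorphism of triples is
an isometry which respects $L$ and $M$.
\end{define}

We grade a categorification of $R_{p,A}$ by putting $X_i$ in degree $i$. To
\emph{regrade} it by $k\in(\Zp)^*$ is to put $X_{ki}$ in degree $i$ instead;
this replaces $M$ by $M^k$. The trivial component is generated by the objects
$X\ot X^*$ with $X$ simple, so any tensor equivalence between
categorifications becomes a grading-equivalence after regrading.

\begin{prop}\label{dict}
\begin{enumerate}
\item Each categorification of $R_{p,A}$ determines a triple up to
isomorphism. Over each triple there are exactly $p$ grading-equivalence
classes, and twisting permutes them simply transitively.
\item If $p$ is odd and $(V,L,M^{-1})\cong(V,L,M)$, then regrading by $-1$
fixes each of these $p$ classes.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In a categorification $\cC$, the component $\cC_1$ has one simple object,
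so it gives a fiber functor on the pointed category $\cC_0$. Hence
$\cC_0\simeq\Vect_A$. By (F4) and Lemma \ref{rank}, a choice of this
equivalence gives a triple. Conversely, every triple comes from an extension
with a single simple object in each nonzero degree. These objects have
dimension $d$ by (F1), which forces the fusion rules of $R_{p,A}$.

Changing the equivalence $\cC_0\simeq\Vect_A$ conjugates $M$ by an isometry
preserving $L$, and every such isometry arises in this way. Indeed, it is the
product of an isometry induced by an automorphism of $A$ and a shear
$(a,f)\mapsto(a,f+c(a,\cdot))$ with $c$ alternating. The shear is induced by
the identity functor of $\Vect_A$, with tensor structure a $2$-cocycle whose
commutator is $c$. So by (F4) the categories over a given triple are the twists
of any one of them.

To distinguish the twists, note that $\Hom(\mathbf 1,X_1^{\ot p})$ has
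dimension $d^{p-2}$. Thus $\nu_p(X_1)$ is a sum of $d^{p-2}$ roots of unity of
order dividing $p$. It is nonzero, because the ring homomorphism
$\ZZ[e^{2\pi i/p}]\to\FF_p$ sends it to $d^{p-2}\neq0$. The rotation operator
of $X_1\boxtimes1\in\cC^\xi$ is the tensor product of those of its two factors.
By (F6), the $p$ twists therefore have $p$ different values of $\nu_p(X_1)$.

(ii) Regrading by $-1$ permutes the $p$ classes. It commutes with twisting,
because $-1$ acts on $\CoH^3(\Zp,\CC^*)$ by $(-1)^2=1$. So it is a translation
by an element of $\Zp$. Its square is the identity and $p$ is odd, so that
element is $0$.
\end{proof}

The next lemma is the reduction made in \cite[\S\S3--4]{JL}. The proof below
does not need the classification in dimension $pq$.

\begin{lm}\label{reduce}
An integral fusion category $\cC$ of dimension $pq^2$ which is not
group-theoretical is a categorification of $R_{p,A}$ with $A=(\ZZ/q\ZZ)^2$.
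\end{lm}

\begin{proof}
By (F1) and (F2), $\cC$ is Morita equivalent to an integral category $\cB$ with
a chain $\Vect\subset\cB'\subset\cB''\subset\cB$ of extensions by groups of
prime order. By Lemma \ref{dims}, $\cB'$ and $\cB''$ are pointed. Since $\cB$ is
not pointed, $|\cB''|$ is not square-free. Hence $\cB$ is a $\Zp$-extension,
and $Z(\cC)\simeq Z(\cB)$ contains $\Rep(\Zp)$.

As $p$ is prime, the forgetful functor either sends this subcategory to $\Vect$
or embeds it in $\cC$. By (F3), there is a category $\cD$ of dimension $q^2$
such that $\cC$ is either a $\Zp$-extension of $\cD$ or Morita equivalent to
$\cD\rtimes\Zp$. In both cases $\cD$ is integral, hence pointed by (F2) and
Lemma \ref{dims}. Then $\cD\rtimes\Zp$ is pointed too, which excludes the
second case.

So $\cC$ is a $\Zp$-extension of a pointed category, whose group $A$ has order
$q^2$. By Lemma \ref{dims}, its simple objects have dimension $1$ or $q$. An
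invertible object of nonzero degree would generate $\cC$ together with
$\cC_0$, making $\cC$ pointed. Thus each $\cC_i$ with $i\neq0$, having dimension
$q^2$, has a single simple object, and $\cC$ categorifies $R_{p,A}$. Finally,
if $A$ were cyclic, then $qV$ would be an invariant Lagrangian, contrary to
(F5).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Let $A=(\ZZ/q\ZZ)^2$. Every categorification of $R_{p,A}$ is integral of
dimension $pq^2$. By Lemma \ref{reduce}, Proposition \ref{dict} and (F5), our
task is to find the triples for $A$ with no invariant Lagrangian, and to count
the categories over them.

We recall the standard description of anisotropic planes, valid for all $q$.
Put $K=\FF_{q^2}$, $\bar x=x^q$ and $N(x)=x\bar x$, and let $U$ be the cyclic
group of the $q+1$ elements of norm $1$. Every anisotropic quadratic plane over
$\FF_q$ is isometric to $(K,N)$, whose polar form is nondegenerate. Its
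isometry group $O(K)$ is dihedral: it consists of the \emph{rotations}
$x\mapsto cx$ and the \emph{reflections} $x\mapsto c\bar x$, for $c\in U$.

\paragraph{\boldmath The case $p=2$.}
The categorifications of $R_{2,A}$ are the Tambara-Yamagami categories, each
given by a nondegenerate symmetric form $\chi:A\to A^*$ and a sign \cite{TY}.
The corresponding isometry is $M(a,\chi b)=(b,\chi a)$ \cite[\S9]{ENO3}. Its
eigenplanes $\{(a,\pm\chi a)\}$ carry the quadratic forms $\pm\chi(a,a)$. An
invariant Lagrangian is the sum of its intersections with the eigenplanes, so
there is none if $\chi$ is anisotropic. If instead $\chi(a,a)=0$ with $a\ne0$,
then $(a,0)$ and $(0,\chi a)$ span one. (This is a case of the criterion in
\cite[\S4]{GNN}.) Since the anisotropic form is unique up to isometry, we get
one triple. There is no nontrivial regrading, so Proposition \ref{dict} gives
exactly two categories.

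\paragraph{\boldmath The case of odd $p$.}
Consider the quadratic space
\[
V_0=K\oplus K,\qquad Q(x,y)=N(x)-N(y).
\]
A Lagrangian meets both summands trivially, as they are anisotropic. So the
Lagrangians of $V_0$ are exactly the graphs
\[
\Gamma_g=\{(x,gx):x\in K\},\qquad g\in O(K),
\]
and there are $2(q+1)$ of them. The graphs of distinct rotations are
complementary. In particular the diagonal $\Delta=\Gamma_1$ has a Lagrangian
complement, so $(V_0,\Delta)\cong(A\oplus A^*,A^*)$.

For $\zeta_1,\zeta_2\in U$, the isometry
$M_{\zeta_1,\zeta_2}(x,y)=(\zeta_1x,\zeta_2y)$ takes $\Gamma_g$ to the graph of
$\zeta_2\circ g\circ\zeta_1^{-1}$. That is,
\begin{equation}\label{key}
M_{\zeta_1,\zeta_2}\Gamma_g=
\begin{cases}
\Gamma_{(\zeta_2/\zeta_1)g}&\text{if $g$ is a rotation,}\\
\Gamma_{(\zeta_1\zeta_2)g}&\text{if $g$ is a reflection.}
\end{cases}
\end{equation}
Suppose that $\zeta_1^p=\zeta_2^p=1$, and write
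$T(\zeta_1,\zeta_2)=(V_0,\Delta,M_{\zeta_1,\zeta_2})$. By \eqref{key}, this is a
triple exactly when $\zeta_1\neq\zeta_2$, and it then has no invariant
Lagrangian exactly when $\zeta_1\zeta_2\neq1$. Call the pair $(\zeta_1,\zeta_2)$
\emph{admissible} if both conditions hold.

\begin{lm}\label{normal}
If a triple $(V,L,M)$ for $A$ has no invariant Lagrangian, then $p\mid q+1$,
and the triple is isomorphic to $T(\zeta_1,\zeta_2)$ for an admissible pair.
\end{lm}

\begin{proof}
The isometry $M$ permutes the $2(q+1)$ Lagrangians of $V\cong V_0$ in orbits of
size $p$, so $p\mid q+1$. The nontrivial $p$-th roots of unity in
$\overline{\FF}_q$ therefore lie in $U$, and not in $\FF_q$, since
$U\cap\FF_q=\{\pm1\}$. As $M$ has order $p\ne q$, one of them is an eigenvalue
of $M$. So $V$ contains an invariant plane $W$ with no invariant line.

This plane is not Lagrangian, so it has at most two isotropic lines. But $M$
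permutes these lines in orbits of size $p\geq3$. Hence there are none, and
$W\cong(K,N)$. In particular $V=W\oplus W^\perp$.

Since $L$ is isotropic, $L\cap W=0$, and thus
$L\cap W^\perp=(L+W)^\perp=0$. So $L$ is the graph of a linear isomorphism
$W\to W^\perp$, which changes the sign of $Q$. Identifying $W^\perp$ with
$W=K$ by this map, we get $(V,L)=(V_0,\Delta)$. Now $M$ acts on each summand by
an element of $O(K)$ of order dividing $p$. As $p$ is odd, both elements are
rotations, and the pair is admissible by \eqref{key}.
\end{proof}

\begin{lm}\label{iso}
For admissible pairs, $T(\zeta_1,\zeta_2)\cong T(\zeta_1',\zeta_2')$ if and
only if $\{\zeta_1',\zeta_2'\}$ is $\{\zeta_1,\zeta_2\}$ or
$\{\zeta_1^{-1},\zeta_2^{-1}\}$.
\end{lm}

\begin{proof}
Choose $c\in K$ with $N(c)=-1$. The maps $(x,y)\mapsto(cy,cx)$ and
$(x,y)\mapsto(\bar x,\bar y)$ are isometries preserving $\Delta$. The first
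interchanges $\zeta_1$ and $\zeta_2$, and the second inverts them.

Conversely, put $a=\zeta_1+\zeta_2$ and $b=\zeta_1\zeta_2$, acting on
$\Delta\cong K$ by multiplication. Then
\[
M^2v=M(av)-bv\qquad(v\in\Delta).
\]
Because $V_0=\Delta\oplus M\Delta$, this identity determines the operators $a$
and $b$. An isomorphism of triples therefore conjugates them to the operators
$a'$ and $b'$ of the second pair. Since $b,b'\notin\FF_q$, this conjugation
restricts to a field automorphism of $K=\FF_q[b]=\FF_q[b']$. It takes the
roots $\zeta_1,\zeta_2$ of $t^2-at+b$ to the roots $\zeta_1',\zeta_2'$ of
$t^2-a't+b'$. An automorphism of $K$ acts on $U$ trivially or by inversion.
\end{proof}

\begin{define}\label{family}
Let $p$ be an odd prime dividing $q+1$. For each admissible pair, taken
unordered, fix one category over $T(\zeta_1,\zeta_2)$. We write
$\cC(p,q,\{\zeta_1,\zeta_2\},\xi)$ for its twist by $\xi$.
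\end{define}

By Lemma \ref{normal}, these are precisely the integral categories of
dimension $pq^2$ which are not group-theoretical. It remains to count them.

Fix a primitive $p$-th root of unity $\zeta\in U$. Regrading by $k$ raises
$\zeta_1$ and $\zeta_2$ to the power $k$, so each category can be graded in
such a way that $\zeta_1\zeta_2=\zeta$. There are $(p-1)/2$ unordered
admissible pairs with this product, since $\zeta_1$ may be any $p$-th root of
unity except the one whose square is $\zeta$. Their triples are pairwise
non-isomorphic by Lemma \ref{iso}, so they give $p(p-1)/2$ grading-equivalence
classes.

Suppose that two of these classes are related by regrading by $k$. Lemma
\ref{iso} gives $\zeta^k=\zeta^{\pm1}$, so $k=\pm1$. By Lemma \ref{iso} and
Proposition \ref{dict}(ii), regrading by $-1$ fixes every class. Hence there
are exactly $(p^2-p)/2$ categories up to tensor equivalence. The three cases
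of the theorem are disjoint by (F5) and the parity of $p$. \qed

\begin{rem}
Our parameters are those of \cite{JL}. In the coordinates used there, the
operators $a$ and $b$ of Lemma \ref{iso} become $\alpha$ and
$-(\gamma^{-1}\gamma^*)^{-1}$, and $\zeta_1,\zeta_2$ are defined so that
$(\zeta_1+\zeta_2,\zeta_1\zeta_2)$ is a joint eigenvalue of these two. In both
treatments the label $\xi$ is measured from a chosen base point.
\end{rem}

\section{\boldmath Categorifications of $R_{3,A}$}\label{R3}

Now let $p=3$, and let $A$ be abelian of order prime to $3$. It is classical
that three pairwise complementary Lagrangians determine an alternating form
(compare \cite[\S2]{ENO3}). We apply this to $L$, $ML$ and $M^2L$.

\begin{lm}\label{sympl}
Up to isomorphism, triples for $A$ correspond bijectively to data
$(L,\omega,t)$, where $L\cong A$, $\omega$ is a nondegenerate alternating form
on $L$, and $t$ is an isometry of $\omega$ with $t^3=1$. Under this
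correspondence, $\Ker(t-1)=L\cap\Ker(1+M+M^2)$.
\end{lm}

\begin{proof}
Since $V=L\oplus ML$, there are unique endomorphisms $t,s$ of $L$ with
$M^2x=-Mtx-sx$ for $x\in L$. Applying $M$ gives $x=M(t^2-s)x+stx$, so $s=t^2$
and $t^3=1$. Writing $(x,y)$ for $x+My$, we have
\begin{equation}\label{model}
M(x,y)=(-t^2y,\;x-ty),\qquad Q(x,y)=\omega(t^2x,y),
\end{equation}
where the second equation defines a nondegenerate bilinear form $\omega$ on
$L$. The invariance of $Q$ under $M$ reads
\[
\omega(t^2x,y)=\omega(ty,ty)-\omega(ty,x).
\]
For $x=0$ this says that $\omega$ is alternating. What remains is
$\omega(t^{-1}x,y)=\omega(x,ty)$, which says that $t$ preserves $\omega$.

Conversely, given $(L,\omega,t)$, the formulas \eqref{model} define a quadratic
form on $L\oplus L$ and an isometry $M$ taking the first summand to the second.
They give $M^2+tM+t^2=0$, so $M^3=t^3=1$, and we have a triple. The last
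assertion follows from $(1+M+M^2)(x,0)=(x-t^2x,\,x-tx)$.
\end{proof}

\begin{lm}\label{blocks}
The data $(L,\omega,t)$ are determined up to isomorphism by the groups
$L_1=\Ker(t-1)$ and $L_2=\Ker(1+t+t^2)$. One has $L=L_1\oplus L_2$, and a pair
of groups of order prime to $3$ occurs exactly when each has the form
$B\oplus B$.
\end{lm}

\begin{proof}
The idempotent $(1+t+t^2)/3$ is self-adjoint, so $L$ is the orthogonal sum of
$L_1$ and $L_2$. Its primary components are orthogonal as well. We may thus
assume that $L$ equals $L_1$ or $L_2$, and has exponent $n=\ell^m>1$ for a prime
$\ell\ne3$.

It suffices to find $x,y\in L$ with $\omega(x,y)=1/n$, where we require $y=tx$
in the case $L=L_2$. Such elements span a nondegenerate invariant subgroup
$(\ZZ/n\ZZ)^2$, on which $t$ acts trivially or by $x\mapsto y\mapsto-x-y$. This
block splits off orthogonally, and we continue by induction. Both kinds of
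block exist for every $n$, so the lemma follows.

If $L=L_1$, such $x,y$ exist by nondegeneracy. If $L=L_2$, consider the
quadratic form $h(x)=\omega(x,tx)$. Its polar form $\omega(x,(t-t^2)y)$ is
nondegenerate, because $(t-t^2)^2=-3$. So $h$ takes some value $h(x)$ of order
$n$. Moreover,
\[
h(ux+v\,tx)=(u^2-uv+v^2)\,h(x)\qquad(u,v\in\ZZ).
\]
The form $u^2-uv+v^2$ is nondegenerate modulo $\ell$. It therefore represents
every unit modulo $\ell$, and by Hensel's lemma every unit modulo $n$. Hence
$h$ takes the value $1/n$.
\end{proof}

\section{Proof of Theorem \ref{three}}\label{pfthree}

Let $\cC$ categorify $R_{3,A}$. The component $\cC_1$ is an invertible
$\cC_0$-bimodule category with one simple object. So $\cC_0\simeq\Vect_A$, and
the dual of $\cC_0$ with respect to this fiber functor, which is $\Rep A$, is
again pointed. Thus $A$ is abelian, say
$A\cong\bigoplus_i(\ZZ/p_i^{n_i}\ZZ)^{a_i}$.

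By Lemmas \ref{sympl} and \ref{blocks}, triples for $A$ exist exactly when all
$a_i$ are even. They are then classified by the multiplicities of the groups
$\ZZ/p_i^{n_i}\ZZ$ in $L_1$, which are arbitrary even numbers between $0$ and
$a_i$. This gives $\prod_i(a_i/2+1)$ triples. The subgroup
$L_1=L\cap\Ker(1+M+M^2)$ does not change when $M$ is inverted, so
$(V,L,M^{-1})\cong(V,L,M)$. By Proposition \ref{dict}, each triple contributes
exactly three categories up to tensor equivalence. \qed

\end{document}
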